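\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QED}{\hfill$\square$}
\newcommand{\ee}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vX}{{\bf X}}
\newcommand{\vm}{{\bf m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.4cm}

\begin{center}
{\Large \bf The elliptic Calogero-Sutherland source identity\\[1mm] from one contour integral}
\end{center}
\vspace{.5cm}

\begin{abstract}
A short proof is given of Langmann's elliptic version of Sen's source identity, for arbitrary complex masses and coupling and with the exact constant. The identity is shown to be the residue theorem for the cube of a meromorphic function with simple poles at the particle positions. The proof starts from the product defining the theta function and needs no addition formula, no heat equation, and no reduction of three-body terms.

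\medskip

\noindent MSC-class: 81Q05, 33E05
\end{abstract}

\section{Introduction}
\label{sec1}
Sen \cite{Sen} extended the Calogero-Sutherland (CS) model \cite{C,Su} to particles of unequal masses. His Hamiltonian is
\begin{equation}
\label{cH}
\cH := -\sum_{J=1}^{\cN} \frac1{m_J}\frac{\partial^2}{\partial X_J^2} +
\sum_{J<K}\lambda(m_J+m_K)(\lambda m_Jm_K-1) V(X_J-X_K)
\end{equation}
with $V(z)=1/[4\sin^2(z/2)]$, and he found that
\begin{equation}
\label{Phi0}
\Phi_0(\vX) := \prod_{J<K} \theta(X_J-X_K)^{\lambda m_Jm_K}
\end{equation}
with $\theta(z)=\sin(z/2)$ is an eigenfunction. Langmann \cite{L10} obtained the elliptic version of this fact, which contains an extra term: the total mass times a derivative with respect to the imaginary period. It is called a {\em source identity} because special choices of the masses give kernel functions for the elliptic CS model and its deformations; see \cite{HL} for a survey.

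The only proof for arbitrary masses that we know of is the one in \cite{L10}. It expands $\cH\Phi_0$ into two-body and three-body sums and recombines them by means of two non-linear identities, \eqref{heat} and \eqref{three} below. The first is the heat equation, which is taken from the series for $\vartheta_1$ and transferred to the product using Jacobi's triple product formula. The second is a form of the Frobenius-Stickelberger addition formula for the Weierstrass $\zeta$-function. These identities are derived separately in \cite{L06,L14}.

In this paper we prove the source identity without either of them. We integrate the cube of
\begin{equation}
\label{u}
u(z):=\sum_{K=1}^{\cN} m_K\phi(z-X_K),\qquad \phi:=\theta'/\theta,
\end{equation}
around a period rectangle. Up to explicit constants, the residues give $\cH\Phi_0/\Phi_0$ and the sides give the period derivative. All we need to know about $\theta$ comes from differentiating the logarithm of its product term by term.

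Several earlier ideas are related to ours. Contour integrals of the cube of a pole field appear in the Hamiltonian of classical CS hydrodynamics, in the rational and trigonometric cases; see Abanov, Bettelheim and Wiegmann \cite{ABW} and Stone, Anduaga and Xing \cite{SAX}. For special masses, Langmann \cite{L06} derived the elliptic identity in a quantum field theory of anyons. There a charge shift of a cubic operator produces a quadratic one, which acts as the period derivative; our equations \eqref{sides} and \eqref{parseval} are a counterpart of that mechanism for ordinary functions. Finally, the relativistic source identity of Atai, Halln\"as and Langmann \cite{AHL} rests on a residue identity for a quotient of theta products (see also \cite{KNS}). In the elliptic case it requires zero total mass, so the period derivative does not occur. We use no result from these works.

Section~\ref{sec2} states the identity, Section~\ref{sec3} lists some consequences, and Section~\ref{sec4} contains the proofs. The expansions of $\theta$ that we use are derived in Appendix~\ref{appA}.

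\section{Results}
\label{sec2}
We keep the normalizations of \cite{L10}. For $\beta>0$ and $q:=\ee{-\beta/2}$ let
\begin{align}
\label{V}
V(z) &:= \sum_{k\in\Z}\frac1{4\sin^2[(z+\ii k\beta)/2]},\\
\label{tet}
\theta(z) &:= \sin(z/2)\prod_{k=1}^\infty(1-2q^{2k}\cos z+q^{4k}),\\
\label{c0c1}
c_1&:=\frac1{12},\qquad c_0:=c_1-\sum_{n=1}^\infty\frac1{2\sinh^2(n\beta/2)}.
\end{align}
We write $|\vm^n|:=\sum_J m_J^n$ and $|\vm|:=|\vm^1|$. The $X_J$ are complex variables with $\theta(X_J-X_K)\neq0$ for $J\neq K$, and the powers in \eqref{Phi0} are defined by any local branches of $\log\theta(X_J-X_K)$ that are continuous in $(\vX,\beta)$.

The statement we prove is Proposition~2.1 of \cite{L10}.

\begin{prop}
\label{prop1}
For every $\cN\geq1$ and all non-zero complex numbers $\lambda,m_1,\ldots,m_{\cN}$, the operator \eqref{cH} and the function \eqref{Phi0}, formed with \eqref{V} and \eqref{tet}, satisfy
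\begin{equation}
\label{Id}
\Bigl(\cH + 2\lambda|\vm|\frac{\partial}{\partial\beta} -\cE_0\Bigr)\Phi_0 =0,
\end{equation}
where
\begin{equation}
\label{cE0}
\cE_0 = \lambda^2\Bigl( (|\vm^2||\vm|-|\vm^3|)c_0 +(|\vm|^2-|\vm^2|)|\vm|c_1\Bigr).
\end{equation}
\end{prop}

(See Section~\ref{sec4.1} for the proof.)

\begin{remark}
The proof explains the factor $|\vm|$ in \eqref{Id}: the values of $u$ on the two horizontal sides of the rectangle differ by $\ii|\vm|$. If $|\vm|=0$, then $u$ is elliptic, and \eqref{Id} just says that the residues of $u^3$ add up to zero.
\end{remark}

\section{Applications}
\label{sec3}
We recall how the kernel functions of \cite{L10} arise. Let $H_{N,\tilde N}$ be the operator \eqref{cH} for $N$ masses equal to $1$ and $\tilde N$ masses equal to $-1/\lambda$; this is the deformed elliptic CS operator. Add $M$ masses $-1$ and $\tilde M$ masses $1/\lambda$, and split the variables accordingly as $\vX=(\vx,\tilde\vx,\vy,\tilde\vy)$. The couplings between old and new particles vanish, and \eqref{cH} is odd under reversal of all masses. Hence
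\[
\cH=H_{N,\tilde N}(\vx,\tilde\vx)-H_{M,\tilde M}(\vy,\tilde\vy).
\]
If $(N-M)\lambda=\tilde N-\tilde M$, then $|\vm|=0$, and \eqref{Id} says that $\Phi_0$ is an eigenfunction of this difference, that is, a kernel function for the two operators.

The two classical identities on which the proof in \cite{L10} depends now come out as special cases. Put
\begin{equation}
\label{psi}
\psi(z):=\frac{\partial}{\partial\beta}\log\theta(z).
\end{equation}

\begin{cor}
\label{cor1}
The product \eqref{tet} satisfies
\begin{equation}
\label{heat}
\theta''=2\frac{\partial\theta}{\partial\beta}-(c_0+2c_1)\theta,
\end{equation}
and for $x+y+z=0$ one has, as an identity of meromorphic functions,
\begin{equation}
\label{three}
\phi(x)\phi(y)+\phi(y)\phi(z)+\phi(z)\phi(x)=3c_1-\psi(x)-\psi(y)-\psi(z).
\end{equation}
\end{cor}

(See Section~\ref{sec4.2} for the proof.)

\section{Proofs}
\label{sec4}

\subsection{Proposition~\ref{prop1}}
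\label{sec4.1}
Divided by $\Phi_0$, the left side of \eqref{Id} is a meromorphic function of $\vX\in\C^{\cN}$. We may therefore take the $X_J$ to be distinct points of the real interval $(0,2\pi)$. They are then the only poles of the function $u$ in \eqref{u} in the rectangle $0\leq\operatorname{Re}z\leq2\pi$, $|\operatorname{Im}z|\leq\beta/2$. We compute the sum $R$ of the residues of $u^3/3$ at these poles in two ways.

\medskip\noindent{\em At the poles.} Let
\[
a_J:=\sum_{K\neq J}m_K\phi(X_J-X_K),\qquad b_J:=\sum_{K\neq J}m_KV(X_J-X_K).
\]
Since $\phi$ is odd and $\phi'=-V$, we have $\partial\Phi_0/\partial X_J=\lambda m_Ja_J\Phi_0$ and $\partial a_J/\partial X_J=-b_J$. The potential in \eqref{cH} equals $\sum_J(\lambda^2m_J^2-\lambda)b_J$. Thus
\begin{equation}
\label{local}
\frac{\cH\Phi_0}{\Phi_0}=-\lambda^2\sum_J(m_Ja_J^2-m_J^2b_J).
\end{equation}
By \eqref{A1},
\[
u(X_J+t)=\frac{m_J}{t}+a_J-(b_J+c_0m_J)t+O(t^2),
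\]
so $u^3/3$ has the residue $m_Ja_J^2-m_J^2b_J-c_0m_J^3$ at $X_J$. Therefore
\begin{equation}
\label{poles}
\frac{\cH\Phi_0}{\Phi_0}=-\lambda^2\bigl(R+c_0|\vm^3|\bigr).
\end{equation}

\medskip\noindent{\em On the boundary.} The integrals over the vertical sides cancel by periodicity. On the horizontal sides \eqref{A2} gives
\[
u(x\pm\ii\beta/2)=w(x)\mp\frac{\ii}2|\vm|,\qquad
w(x):=\sum_{K}m_K\sum_{n=1}^\infty\frac{\sin n(x-X_K)}{\sinh(n\beta/2)}.
\]
By the residue theorem,
\begin{equation}
\label{sides}
\begin{split}
R&=\frac1{6\pi\ii}\int_0^{2\pi}\Bigl[\bigl(w+\tfrac{\ii}2|\vm|\bigr)^3-\bigl(w-\tfrac{\ii}2|\vm|\bigr)^3\Bigr]dx\\
&=\frac{|\vm|}{2\pi}\int_0^{2\pi}w^2\,dx-\frac{|\vm|^3}{12}.
\end{split}
\end{equation}
The series for $w$ converges absolutely and uniformly, and the mean value of $\sin n(x-X_J)\sin n'(x-X_K)$ is $\frac12\delta_{nn'}\cos n(X_J-X_K)$. Hence
\begin{equation}
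\label{parseval}
\begin{split}
\frac1{2\pi}\int_0^{2\pi}w^2\,dx&=\sum_{J,K}m_Jm_K\sum_{n=1}^\infty\frac{\cos n(X_J-X_K)}{2\sinh^2(n\beta/2)}\\
&=\frac2\lambda\frac{\partial}{\partial\beta}\log\Phi_0+(c_1-c_0)|\vm^2|,
\end{split}
\end{equation}
by \eqref{A3} for the terms $J\neq K$ and by \eqref{c0c1} for the terms $J=K$. Inserting \eqref{sides} and \eqref{parseval} in \eqref{poles} we get
\[
\frac{\cH\Phi_0}{\Phi_0}+2\lambda|\vm|\frac{\partial}{\partial\beta}\log\Phi_0
=\lambda^2\Bigl(c_1|\vm|^3-(c_1-c_0)|\vm||\vm^2|-c_0|\vm^3|\Bigr),
\]
and the right side is the constant \eqref{cE0}. \QED

\subsection{Corollary~\ref{cor1}}
\label{sec4.2}
Equation \eqref{heat} is \eqref{Id} for $\cN=2$ and $\lambda=m_1=m_2=1$. For \eqref{three} take $\cN=3$, $\lambda=1$ and $(x,y,z)=(X_1-X_2,X_2-X_3,X_3-X_1)$. By \eqref{local}, the identity \eqref{Id} divided by $\Phi_0$ is polynomial in the masses. The coefficients of $m_1m_2m_3$ in its three terms are twice the left side of \eqref{three}, $2[\psi(x)+\psi(y)+\psi(z)]$ and $-6c_1$, and they must add up to zero. \QED

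\appendix

\section{Elliptic functions}
\label{appA}
The formulas below are classical; we derive them from \eqref{V}--\eqref{c0c1}. By \eqref{tet}, the function $\phi=\theta'/\theta$ is odd and $2\pi$-periodic, with poles only in $2\pi\Z+\ii\beta\Z$. It satisfies
\begin{equation}
\label{A1}
\phi'=-V,\qquad \phi(z)=\frac1z-c_0z+O(z^3),
\end{equation}
and for real $x$ we have
\begin{align}
\label{A2}
\phi(x\pm\ii\beta/2)&=\mp\frac{\ii}2+\sum_{n=1}^\infty\frac{\sin nx}{\sinh(n\beta/2)},\\
\label{A3}
\frac{\partial}{\partial\beta}\log\theta(x)&=\sum_{n=1}^\infty\frac{\cos nx}{2\sinh^2(n\beta/2)}.
\end{align}
All series in the derivation converge geometrically on compact subsets of their domains, which justifies termwise differentiation.

The $k$-th factor in \eqref{tet} is $4q^{2k}\sin[(z+\ii k\beta)/2]\sin[(z-\ii k\beta)/2]$, and $(\log\sin(z/2))''=-1/[4\sin^2(z/2)]$. This gives $\phi'=-V$. Expanding \eqref{V} at $z=0$ gives $V(z)=z^{-2}+c_0+O(z^2)$, and \eqref{A1} follows since $\phi$ is odd.

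Next write
\[
\theta(z)=\frac{\ii}2\ee{-\ii z/2}\prod_{k=0}^\infty(1-q^{2k}\ee{\ii z})(1-q^{2k+2}\ee{-\ii z}).
\]
For $0<\operatorname{Im}z<\beta$ we apply $\log(1-t)=-\sum_{n\geq1}t^n/n$ to each factor and sum over $k$:
\[
\log\theta(z)=\log\frac{\ii}2-\frac{\ii z}2-\sum_{n=1}^\infty\frac{\cos n(z-\ii\beta/2)}{n\sinh(n\beta/2)}.
\]
The $z$-derivative at $z=x+\ii\beta/2$ is \eqref{A2} with the upper signs, and the lower signs follow by oddness. The $n$-th summand equals $[\coth(n\beta/2)\cos nz+\ii\sin nz]/n$, so the $\beta$-derivative at fixed $z$ is \eqref{A3} with $z$ in place of $x$. Both sides of that formula are analytic for $|\operatorname{Im}z|<\beta$, because the factor $\sin(z/2)$ in \eqref{tet} does not depend on $\beta$. It therefore holds on the real line too. \QED

\begin{thebibliography}{99}

\bibitem{Sen} D.~Sen, A multispecies Calogero-Sutherland model, Nucl.\ Phys.\ B {\bf 479} (1996) 554.

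\bibitem{C} F.~Calogero, Solution of the one-dimensional $N$-body problems with quadratic and/or inversely quadratic pair potentials, J.\ Math.\ Phys.\ {\bf 12} (1971) 419.

\bibitem{Su} B.~Sutherland, Exact results for a quantum many-body problem in one dimension.~II, Phys.\ Rev.\ A {\bf 5} (1972) 1372.

\bibitem{L10} E.~Langmann, Source identity and kernel functions for elliptic Calogero-Sutherland type systems, Lett.\ Math.\ Phys.\ {\bf 94} (2010) 63; arXiv:1003.0857.

\bibitem{HL} M.~Halln\"as and E.~Langmann, Elliptic integrable systems and special functions, arXiv:2408.05821.

\bibitem{L06} E.~Langmann, Remarkable identities related to the (quantum) elliptic Calogero-Sutherland model, J.\ Math.\ Phys.\ {\bf 47} (2006) 022101; arXiv:math-ph/0406061.

\bibitem{L14} E.~Langmann, Explicit solution of the (quantum) elliptic Calogero-Sutherland model, Ann.\ Henri Poincar\'e {\bf 15} (2014) 755; arXiv:math-ph/0401029.

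\bibitem{ABW} A.~G.~Abanov, E.~Bettelheim and P.~Wiegmann, Integrable hydrodynamics of Calogero-Sutherland model: bidirectional Benjamin-Ono equation, J.\ Phys.\ A {\bf 42} (2009) 135201; arXiv:0810.5327.

\bibitem{SAX} M.~Stone, I.~Anduaga and L.~Xing, The classical hydrodynamics of the Calogero-Sutherland model, J.\ Phys.\ A {\bf 41} (2008) 275401; arXiv:0803.3735.

\bibitem{AHL} F.~Atai, M.~Halln\"as and E.~Langmann, Source identities and kernel functions for deformed (quantum) Ruijsenaars models, Lett.\ Math.\ Phys.\ {\bf 104} (2014) 811; arXiv:1311.4433.

\bibitem{KNS} Y.~Komori, M.~Noumi and J.~Shiraishi, Kernel functions for difference operators of Ruijsenaars type and their applications, SIGMA {\bf 5} (2009) 054.

\end{thebibliography}

\end{document}
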